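# The analytic Mishchenko–Fomenko conjecture is false

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mishchenko and Fomenko conjectured that a noncommutatively integrable Hamiltonian system is Liouville integrable by integrals of the same functional class. We disprove the real-analytic case. For all $2\le k<n$ we give a system on $\mathbb T^{2n}$, with a constant symplectic form, that is analytically integrable with $k$-dimensional invariant tori but has only $n-k+1$ independent commuting analytic or meromorphic integrals. The conjecture also fails in every quasianalytic Denjoy–Carleman class, and for a charged particle in a constant magnetic field on a flat torus.

## 1. Introduction

Let $H$ be a Hamiltonian on a connected symplectic manifold $M^{2n}$, and let $\mathcal F$ be a Poisson algebra of first integrals. Suppose that at generic points the differentials of $\mathcal F$ span a space of dimension $l$, on which the Poisson tensor has a kernel of dimension $k$. If $l+k=2n$, then $\mathcal F$ is called *complete* and the system *noncommutatively integrable* [MF]. Its compact connected regular levels are isotropic $k$-tori. The case $k=n$ is Liouville integrability.

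Mishchenko and Fomenko conjectured that every such system is Liouville integrable by integrals of the same class as those in $\mathcal F$. The best previous results are all positive.

* For finite-dimensional Lie algebras $\mathcal F$, Mishchenko and Fomenko proved the conjecture when $M$ is compact or $\mathcal F$ is semisimple. Brailov proved it when the energy levels are compact; see [BJ2, §6.1]. Sadetov [Sa] constructed a complete commuting family of polynomials for every finite-dimensional Lie algebra; see also [Bo].
* Bolsinov and Jovanović [BJ1] proved the $C^\infty$ case without assuming finite dimension.

Bolsinov and Jovanović stated the remaining case as follows.

**Conjecture** ([BJ1, Conjecture 1.1]; also [J, Conjecture 2.1]). *If a Hamiltonian system on a real-analytic symplectic manifold $M^{2n}$ has a complete algebra of real-analytic integrals, then it has $n$ independent commuting real-analytic integrals.*

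See [JSV, §2] for a more recent account. We show that the conjecture is false. Write $\mathbb T^m=\mathbb R^m/\mathbb Z^m$. By a meromorphic function we mean a quotient of real-analytic functions. Quasianalytic classes are recalled in §2.

**Theorem 1.** *Let $2\le k<n$ and $m=2n-k-1$. There is a constant symplectic form on $\mathbb T^{2n}=\mathbb T^m_x\times\mathbb T_h\times\mathbb T^k_\varphi$ for which $H=\sin 2\pi h$ has the following properties.*

1. *The trigonometric polynomials in $(x,h)$ form a complete algebra of integrals, with $l=2n-k$ at every point.*
2. *The largest number of independent commuting analytic integrals is $n-k+1<n$. The number is the same for meromorphic integrals, and on every band $\{h\in I\}$, where $I$ is a nonempty open interval.*
3. *If $k=n-1$, there are at most two independent commuting integrals in any quasianalytic class.*
4. *The system is Liouville integrable in every non-quasianalytic Denjoy–Carleman class.*

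An explicit counterexample on $\mathbb T^6$ is $H=\sin2\pi h$ with
$$
\omega=dx_1\wedge dx_2+(dx_3-\sqrt2\,dx_1-\sqrt3\,dx_2)\wedge(d\varphi_2-\sqrt2\,d\varphi_1)+dh\wedge d\varphi_1. \tag{1}
$$

For $n\ge2$, a nonconstant noncommutatively integrable Hamiltonian always has two independent commuting integrals: itself and one more. So for nonconstant Hamiltonians dimension six is minimal, and for $k=n-1$ the failure is the largest possible. By parts 3 and 4, Liouville integrability of these examples in a Denjoy–Carleman class holds exactly when the class is not quasianalytic.

The failure also occurs in a mechanical system.

**Theorem 2.** *There is a constant magnetic field on the standard flat $\mathbb T^5$ whose magnetic geodesic flow has a complete algebra of analytic integrals, but at most four independent commuting meromorphic integrals.*

Both obstructions come from a transversality theorem, which is a real-analytic relative of Ax's theorem on algebraic groups [Ax].

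**Theorem 3.** *Let $V\subset\mathbb R^m$ be a linear subspace. Let $F=(F_1,\dots,F_s)$ consist of independent functions on $\mathbb T^m$, with $\ker dF\cap V\ne0$ wherever $F$ is defined. Assume that either*

* **(a)** *$s=2$ and the $F_i$ are quotients of functions of a quasianalytic class, or*
* **(b)** *the $F_i$ are meromorphic.*

*Then $V\cap A\neq0$ for some rational subspace $A\subset\mathbb R^m$ of codimension $s$.*

The conclusion is sharp: given such an $A$, functions on the quotient torus provide such an $F$.

We do not treat $k=1$, or the variant of the conjecture in which $\mathcal F$ must contain $k$ independent central functions. A positive answer to either would give an analytic integrable system on every compact analytic symplectic manifold.

**Method.** We take our starting point from the proof by Liu, Liu and Zhang [LLZ] that analytic integrability forces zero entropy. They control singular levels by two devices: an analytic submanifold of least dimension carrying an invariant measure, and Ziglin's descent on leading normal terms [Zi]. We apply these to long connected pieces of level sets inside the leaves of a linear foliation. Minimal carriers show that such pieces cannot lie in a set of small dimension (§3). Dimension theory shows that they exist (§4). Descent on orders of vanishing places them in a set of small dimension (§§5–6). The counterexample (1) and Theorem 2 do not depend on §6.

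Irrational constant symplectic forms on tori were used for other counterexamples by Zehnder [Ze] and Herman. Unbounded levels of quasiperiodic functions are familiar from Novikov's problem.

## 2. Preliminaries

A *quasianalytic class* $\mathcal Q$ consists of sheaves of algebras of smooth functions on the spaces $\mathbb R^j$, containing the polynomials. It is required to be closed under composition, local inversion, and division by a coordinate on whose zero set the function vanishes. Moreover, a function in $\mathcal Q$ with zero Taylor series at a point must vanish near that point. Such a class is closed under differentiation and satisfies the implicit function theorem; see [BM2] and [BBB, §2].

The analytic functions are the main example. A Denjoy–Carleman class is defined by local bounds $|\partial^\alpha f|\le C^{|\alpha|+1}\alpha!\,M_{|\alpha|}$. We assume, as usual, that $(M_j)$ is log-convex and $\sup_j(M_{j+1}/M_j)^{1/j}<\infty$. The class is quasianalytic if $\sum M_j/((j+1)M_{j+1})=\infty$. Otherwise it contains nonzero functions of compact support.

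Fix a quasianalytic class $\mathcal Q$. Submanifolds will be of class $\mathcal Q$. A *fraction* on a connected manifold is a quotient $A/B$ of $\mathcal Q$-functions with $B\not\equiv0$. Fractions are *independent* if the wedge product of their differentials is not identically zero.

We use principalization [BM1, BM2]. On a compact connected $\mathcal Q$-manifold, a nonzero finitely generated ideal becomes locally generated by a monomial after finitely many blow-ups with smooth centres of codimension at least two.

Write $\dim S\le j$ if $S$ lies in a countable union of submanifolds of dimension at most $j$. By the countable sum theorem [HW], $S$ then has covering dimension at most $j$.

**Lemma 4.** *(i) The zero set of a nonzero $\mathcal Q$-function on a connected $j$-manifold has dimension at most $j-1$.*

*(ii) For a $\mathcal Q$-map $f$, the image of $\{\operatorname{rank}df\le r\}$ has dimension at most $r$.*

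*Proof.* (i) No zero is flat. So at each zero some partial derivative $\psi$, possibly of order zero, satisfies $\psi=0$ and $d\psi\ne0$. This gives countably many hypersurfaces covering the zero set.

(ii) Induct on the dimension of the source. Work in a connected chart, where the maximal rank is $r_0$. By (i), the set where the rank is below $r_0$ is covered by countably many submanifolds of smaller dimension. Restricting $f$ to them does not increase its rank, so induction applies. If $r_0>r$ we are done. Otherwise the constant rank theorem deals with the remaining points. ∎

## 3. Minimal carriers

Fix $V\subset\mathbb R^m$ and $1\le d\le m$, and assume that
$$
V\cap A=0\quad\text{for every rational subspace $A$ of dimension $d$.} \tag{$*$}
$$
The same then holds for rational subspaces of smaller dimension.

Let $\pi:\mathbb R^m\to E=\mathbb R^m/V$ be the projection and $\Lambda=\pi(\mathbb Z^m)$. Then $\pi$ is injective on $\mathbb Z^m$, and
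$$
\Lambda\cap W\ \text{ is discrete for every subspace } W\subset E \text{ with }\dim W<d. \tag{2}
$$
Indeed, $d$ independent lattice vectors have independent images. So $\mathbb Z^m\cap\pi^{-1}W$ has rank less than $d$, and $\pi$ is injective on its real span.

A *$V$-continuum* is a compact connected subset of a translate of $V$.

**Proposition 5.** *Assume $(*)$. Let $K\subset\mathbb T^m$ be compact with $\dim K\le d$, and let $\tilde K\subset\mathbb R^m$ be its preimage. Then there are $\varepsilon,R>0$ such that the $\varepsilon$-neighbourhood of $\tilde K$ contains no $V$-continuum of diameter at least $R$.*

*Proof.* Suppose not. Recall that if a continuum contains the centre of a closed ball and leaves the ball, then some subcontinuum inside the ball joins the centre to the boundary. Cut down the given continua in this way, translate them by $\mathbb Z^m$, and take Hausdorff limits. This shows that $\tilde K$ itself contains $V$-continua of arbitrarily large diameter.

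*Step 1: a transversal set of small dimension.* Let $K'$ be the set of points $x$ that are joined to $\partial B(x,1)$ by a $V$-continuum in $\tilde K\cap\bar B(x,1)$. It is closed and $\mathbb Z^m$-invariant. It contains every $V$-continuum in $\tilde K$ of diameter greater than $2$. Define the compact set
$$T=\pi(K'\cap[0,1]^m).$$

Cover $\tilde K$ by countably many submanifolds $N_i$ of dimension at most $d$. For $t\in T$, the plane $\pi^{-1}(t)$ meets some $N_i$ in an uncountable set. At a non-isolated point of that set, $\pi|_{N_i}$ is not an immersion, so it has rank at most $d-1$. Lemma 4 gives $\dim T\le d-1$.

*Step 2: an invariant measure.* Let $C\subset K'\cap\pi^{-1}(t)$ be a continuum. Consider the vectors $\lambda\in\mathbb Z^m$ for which $\lambda+[0,1]^m$ meets $C$. They form a set connected by steps in $\{-1,0,1\}^m$, and each satisfies $t-\pi\lambda\in T$. Hence $T$ contains arbitrarily long sequences of distinct points with consecutive differences in the finite set $S=\pi(\{-1,0,1\}^m)$. Put
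$$
\mathcal X=\{(t_i)\in T^{\mathbb Z}:\ t_{i+1}-t_i\in S,\quad t_i\ne t_j\text{ for }i\ne j\}.
$$
For fixed $i,j$, the difference $t_i-t_j$ ranges over a finite set, so all these conditions are closed. Thus $\mathcal X$ is compact, and it is nonempty by a diagonal argument. Choose a shift-invariant probability measure on $\mathcal X$, and let $\mu$ be the distribution of $t_0$.

*Step 3: the minimal carrier.* Choose a submanifold $N\subset E$ of least dimension with $\mu(N)>0$. Then $\dim N\le d-1$, and every set of dimension less than $\dim N$ is $\mu$-null. After shrinking $N$, we may assume that it is the graph of a $\mathcal Q$-map $\psi:U\to E_2$. Here $E=E_1\oplus E_2$ is an orthogonal splitting and $U\subset E_1$ is an open ball.

Apply Poincaré recurrence to a subset of $N$ of positive measure and diameter less than $\eta$. Since $\Lambda$ is countable, we obtain $\gamma=(\gamma',\gamma'')\in\Lambda$ with
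$$0<|\gamma|<\eta,\qquad \mu\bigl(N\cap(N-\gamma)\bigr)>0.$$
By minimality and Lemma 4(i), the map $\psi(y+\gamma')-\psi(y)-\gamma''$ vanishes identically on the convex set $U\cap(U-\gamma')$. Therefore
$$
z\in N\ \text{ and }\ z\pm\gamma\in U\times E_2\quad\Longrightarrow\quad z\pm\gamma\in N. \tag{3}
$$

*Step 4: the contradiction.* We now have nonzero $\gamma_i\in\Lambda$ that tend to $0$ and satisfy (3). The spans of the tails of this sequence stabilize at a subspace $W$. By (2), $\dim W\ge d$.

Let $z_0\in N$ lie over the centre of $U$, and let $w\in W$ be shorter than half the radius of $U$. Write $w=\sum c_i\gamma_i$ in a basis of $W$ consisting of very short vectors of the sequence. The points $z_0+\sum\lfloor\theta c_i\rfloor\gamma_i$, for $0\le\theta\le1$, can be visited by steps $\pm\gamma_i$ while staying close to the segment $[z_0,z_0+w]$. By (3), they all lie in $N$.

Letting the basis shrink gives $z_0+w\in N$, because $N$ is closed in $U\times E_2$. So $N$ contains a $d$-dimensional ball, contrary to $\dim N\le d-1$. ∎

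## 4. Large fibres

The next lemma is a standard form of Lebesgue's covering argument.

**Lemma 6.** *Let $B\subset\mathbb R^p$ be a closed ball of radius at least $2R$, and let $\Gamma$ be a compact metric space. Let $q:\Gamma\to B$ be continuous and induce a nonzero map*
$$H_p(\Gamma,q^{-1}\partial B;\mathbb Z/2)\to H_p(B,\partial B;\mathbb Z/2).$$
*Let $\Phi:\Gamma\to\mathbb R^N$ be continuous, with image of covering dimension less than $p$. Then some fibre of $\Phi$ contains a continuum $C$ with $\operatorname{diam}q(C)\ge R$.*

*Proof.* Suppose not. Call a set small if its $q$-image has diameter less than $R$. Components and quasicomponents of a compact metric space agree. So each fibre is a finite disjoint union of small compact sets. These have disjoint small open neighbourhoods, whose union contains all nearby fibres.

Take a sufficiently fine finite open cover of $\Phi(\Gamma)$ of multiplicity at most $p$. Pull it back and split its members accordingly. This gives a finite cover of $\Gamma$ by nonempty small open sets $O_i$, of multiplicity at most $p$.

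Choose a subordinate partition of unity $\chi_i$ and points $a_i\in q(O_i)$. The map $\Psi=\sum\chi_ia_i$ satisfies $|\Psi-q|<R$. Its image lies in finitely many simplices of dimension less than $p$, so it misses some point $c$ within distance $R$ of the centre of $B$. Now $q$ and $\Psi$ are linearly homotopic as maps
$$(\Gamma,q^{-1}\partial B)\to(\mathbb R^p,\mathbb R^p\setminus\{c\}).$$
The first is nonzero on $H_p$ and the second is zero, a contradiction. ∎

**Setup for Theorem 3.** Put $p=\dim V$ and $d=m-s$. The hypothesis gives $p,d\ge1$. In §§5–6 we suppose that the conclusion fails, so that $(*)$ holds, and we contradict Proposition 5.

Write $F_i=A_i/B_i$, and choose a nonzero $s\times s$ minor $J$ of $dF$. Then
$$\Delta=(B_1\cdots B_s)^3J$$
is a nonzero $\mathcal Q$-function on $\mathbb T^m$, and $F$ is a submersion on $\{\Delta\ne0\}$. The fibres there have dimension $d$. The difficulty is that singular fibres may be larger.

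## 5. Proof of Theorem 3(a)

The following version of Ziglin's lemma subdivides a hypersurface that lies in a fibre.

**Lemma 7.** *Let $D=\{z=0\}$ be a coordinate hyperplane in an open box, and let $f_1,f_2$ be independent fractions on the box. Then some element of $\mathbb R(f_1,f_2)$ has the form $A/B$, with $B|_D\not\equiv0$ and $(A/B)|_D$ nonconstant.*

*Proof.* Every nonzero $\mathcal Q$-function on the box equals $z^aA$ with $a$ finite and $A|_D\not\equiv0$. This defines a valuation $\operatorname{ord}$ on fractions. Define the order of a differential form as the least order of its coefficients. Then $\operatorname{ord}(dw/w)\ge-1$ for all $w\ne0$.

Suppose that every element of $\mathbb R(f_1,f_2)$ of order zero is constant on $D$. Put $u=f_1$ if $\operatorname{ord}f_1\ne0$, and $u=f_1-f_1|_D$ otherwise. Then $a=\operatorname{ord}u\ne0$. For $w\in\mathbb R(f_1,f_2)$ independent of $u$, put
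$$\theta(w)=\frac{du}u\wedge\frac{dw}w .$$
Its order is finite and at least $-2$.

Let $b=\operatorname{ord}w$. The fraction $w^au^{-b}$ has order zero, so it restricts to a constant $c$ on $D$. Then $w'=w^au^{-b}-c$ is independent of $u$, has positive order, and satisfies
$$\theta(w')=\frac{a\,w^au^{-b}}{w'}\,\theta(w).$$
Hence $\operatorname{ord}\theta(w')<\operatorname{ord}\theta(w)$. Starting from $w=f_2$ and repeating contradicts the lower bound. ∎

Now let $s=2$, so $d=m-2$.

*Step 1: enlarging $F$.* Principalize $\Delta$ by $\sigma_0:Y_0\to\mathbb T^m$. Cover the compact manifold $Y_0$ by finitely many coordinate boxes in which $\Delta\circ\sigma_0$ is a monomial times a unit. Let $D_1,\dots,D_N$ be their coordinate hyperplanes. Lemma 7 gives $g_j\in\mathbb R(F_1,F_2)$ whose pullback is nonconstant on $D_j$.

Principalize in turn the ideal generated by the numerator and denominator of each of $F_1,F_2,g_1,\dots,g_N$. We obtain a composition of blow-ups $\sigma:Y\to\mathbb T^m$ and a $\mathcal Q$-map
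$$\Phi=(F_1,F_2,g_1,\dots,g_N):Y\to(\mathbb{RP}^1)^{N+2}\subset\mathbb R^{2N+4}.$$
Let $\Sigma\subset\mathbb T^m$ be the union of the images of all the centres of $\sigma_0$ and $\sigma$. It is compact, $\dim\Sigma\le m-2$, and both maps are isomorphisms over its complement.

*Step 2: every set $K_b=\sigma(\Phi^{-1}(b))$ has dimension at most $m-2$.* The part of $K_b$ where $\Delta\ne0$ lies in a fibre of the submersion $(F_1,F_2)$. The part in $\Sigma$ has dimension at most $m-2$.

Every other point of $K_b$ corresponds to a point of some $D_j$. Write $g_j=A/B$ in that box, as in Lemma 7, and let $[\beta_1:\beta_2]$ be the corresponding coordinate of $b$. The point satisfies $\beta_2A-\beta_1B=0$. This function is not identically zero on the connected hypersurface $D_j$. Lemma 4 now proves the claim.

*Step 3: large continua.* Let $\tilde\sigma:\tilde Y\to\mathbb R^m$ be the pullback of $\sigma$, and put $\tau=\pi\circ\tilde\sigma$. The $g_j$ are functions of $F$. So on a dense subset of $\tilde Y$, the map $d\Phi$ is not injective on $\ker d\tau$. By continuity, this holds wherever $\tau$ is a submersion.

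By Sard's theorem, choose a regular value $t$ of $\tau$ such that the plane $P=\pi^{-1}(t)$ is not contained in the preimage of $\Sigma$. Then $S=\tau^{-1}(t)$ is a $p$-manifold. The map $\tilde\sigma:S\to P$ is proper and has degree one modulo $2$. Also $\Phi|_S$ has rank less than $p$, so $\dim\Phi(S)\le p-1$.

Apply Lemma 6 to the preimages in $S$ of large balls whose boundaries are transverse to $\tilde\sigma$. We get values $b_i$ and $V$-continua in $\tilde K_{b_i}$ with diameters tending to infinity. Pass to a subsequence with $b_i\to b$. As $Y$ is compact, $K_{b_i}$ eventually lies in any given neighbourhood of $K_b$. This contradicts Proposition 5. ∎

## 6. Proof of Theorem 3(b)

For $s\ge3$, an oversized fibre need not contain a hypersurface. We instead subdivide the singular fibres using limits of regular complex fibres. We use standard facts about subanalytic sets [DM] and complex analytic sets [Ch].

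The first lemma supplies the homological hypothesis of Lemma 6. Its condition on arcs is modelled on Kurdyka's arc-symmetry [Ku]. Its proof uses the classical descent on Jacobian orders under blow-ups, which goes back to Zariski.

**Lemma 8.** *Let $P$ be an analytic $p$-manifold, and let $\Delta$ be an analytic function on $P$ with nowhere dense zero set. Let $G:\{\Delta\ne0\}\to\mathbb R^N$ be bounded, with graph subanalytic in $P\times\mathbb R^N$. Suppose that the two-sided limit $\lim_{t\to0}G(\gamma(t))$ exists for every analytic arc germ $\gamma$ with $\Delta\circ\gamma\not\equiv0$.*

*Let $\Gamma$ be the closure of the graph of $G$ over a dense open subanalytic set on which $G$ is analytic. Then $\Gamma$ is a locally finite $p$-cycle modulo $2$.*

*Proof.* The set $\Gamma$ is subanalytic of pure dimension $p$. Let $T\subset\Gamma$ be a subanalytic analytic submanifold of dimension $p-1$. Near a generic point of $T$, the set $\Gamma$ is a union of finitely many half-spaces, which we call *sheets*, meeting only along $T$. In view of a triangulation of $\Gamma$, it suffices to show that the number of sheets is even. We may freely shrink $T$ to a nonempty open subset.

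Puiseux's theorem with parameters [Pa] says that a bounded subanalytic function of $(y,r)$, $r>0$, becomes analytic near a generic point $(y,0)$ after a substitution $r=t^j$. So each sheet is the homeomorphic image of $\{t\ge0\}$ under an analytic map
$$(y,t)\mapsto\bigl(w(y,t),v(y,t)\bigr)\in P\times\mathbb R^N,\qquad y\in T,\quad |t|\text{ small},$$
which is the identity of $T$ at $t=0$. The sheet is generically a graph over $P$, so the Jacobian determinant of $w$ has finite order in $t$. We induct on the sum of these orders over all sheets, allowing all the data to vary.

After shrinking $T$ and $P$, the projection maps $T$ submersively onto a closed submanifold $C\subset P$.

Suppose $C$ is a hypersurface. Near a generic point of $C$, the map $G$ is analytic on both sides and extends continuously to $C$ from each side. The hypothesis, applied to transverse arcs, shows that the two boundary values agree. So $\Gamma$ is locally the graph of a continuous map, and there are two sheets.

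Suppose $C$ has codimension at least two. Let $\sigma:P'\to P$ be its blow-up. Then $\Delta\circ\sigma$ and $G\circ\sigma$ satisfy the hypotheses, and they define a set $\Gamma'$. After shrinking $T$, each $w$ pulls the ideal of $C$ back to a positive power of $(t)$. Hence $w=\sigma\circ w'$, where $w'$ is analytic and $w'(y,0)$ lies in the exceptional divisor. The Jacobian of $\sigma$ vanishes on that divisor. So the Jacobian of $w'$ has smaller order than that of $w$.

The maps $y\mapsto(w'(y,0),v(y,0))$ are analytic sections of $\Gamma'\to\Gamma$ over $T$. After shrinking again, any two are equal or have disjoint images. Call the distinct images $T'_1,\dots,T'_r$. Since $\sigma$ is an isomorphism over a dense open set, the sheets of $\Gamma'$ along $T'_i$ are exactly the lifted sheets with edge $T'_i$. By induction their number is even for each $i$. Summing over $i$ completes the proof. ∎

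Choose $\delta>0$ so that the $A_i$ and $B_i$ are holomorphic near the closure of $\Omega'=\{|\operatorname{Im}z|<2\delta\}\subset\mathbb C^m/\mathbb Z^m$. Put $\Omega=\{|\operatorname{Im}z|<\delta\}$. For $b\in\mathbb C^s$, let $Z_b$ be the closure in $\Omega'$ of $\{\Delta\ne0,\ F=b\}$. This complex analytic set is empty or of pure dimension $d$. Define the nonempty compact set
$$X_b=(Z_b\cap\bar\Omega)\cup\partial\Omega .$$
The $X_b$ form a globally subanalytic family.

**Lemma 9.** *(i) If $b(t)$ is a meromorphic germ at $0$, then $X_{b(t)}$ has a Hausdorff limit as $t\to0$.*

*(ii) If $X$ is the Hausdorff limit of a sequence $X_{b_i}$, then $\dim(X\cap\mathbb T^m)\le d$.*

*Proof.* (i) For $t$ in a small complex disc, let $\mathcal Z$ be the closure of
$$\{(z,t):\ z\in\Omega',\ t\ne0,\ \Delta(z)\ne0,\ F(z)=b(t)\}$$
in the product of $\Omega'$ and the disc. It is the closure of a difference of analytic sets, so it is analytic. It is empty or of pure dimension $d+1$.

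The function $t$ is nowhere locally constant on $\mathcal Z$. Hence it is an open map, and its nonempty fibres $\mathcal Z_t$ have pure dimension $d$. Since $t$ is open and $\mathcal Z$ is closed,
$$(\mathcal Z_t\cap\bar\Omega)\cup\partial\Omega\ \longrightarrow\ (\mathcal Z_0\cap\bar\Omega)\cup\partial\Omega .$$

The set $\mathcal Z\cap\{\Delta=0\}$ has dimension at most $d$, and it has finitely many irreducible components near $\bar\Omega\times\{0\}$. So for small $t\ne0$, its fibre has dimension less than $d$ near $\bar\Omega$. It follows that $\mathcal Z_t=Z_{b(t)}$ on $\bar\Omega$ for these $t$, which proves (i).

(ii) By uniform finiteness in subanalytic families and the Cauchy–Crofton formula, the $2d$-volumes of $Z_b\cap\Omega$ are uniformly bounded. Bishop's theorem [Bi] says that a limit of pure $d$-dimensional complex analytic sets of uniformly bounded volume is analytic, and is empty or of pure dimension $d$. This applies to $X\cap\Omega$. Therefore $X\cap\mathbb T^m$ is a real-analytic set. Each of its strata has a local complexification contained in $X$, and so has dimension at most $d$. ∎

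*Proof of Theorem 3(b).* Choose a translate $P$ of $V$ on which $\Delta\not\equiv0$. Fix $\varepsilon,R>0$ and a finite $\varepsilon$-net $z_1,\dots,z_N$ in $\bar\Omega$. On $P\cap\{\Delta\ne0\}$, define
$$G(x)=\bigl(\operatorname{dist}(z_j,X_{F(x)})\bigr)_{j=1}^N .$$
By Lemma 9(i), Lemma 8 applies. The resulting cycle $\Gamma$ projects properly to $P$ with degree one modulo $2$.

The map $G$ is a globally subanalytic function of $F$, and $F|_P$ has rank less than $p$. So the closure of the $G$-image of any ball has dimension less than $p$. Apply Lemma 6 to the part of $\Gamma$ over a large ball, with $\Phi$ the projection to $\mathbb R^N$. We obtain a continuum $C\subset P$ of diameter at least $R$ and a point $\beta$ with $C\times\{\beta\}\subset\Gamma$.

Choose $x_*$ with $|G(x_*)-\beta|_\infty<\varepsilon$, and put $b=F(x_*)$. For $x\in C$, choose $x'$ with $\Delta(x')\neq0$, $|x'-x|<\varepsilon$ and $|G(x')-\beta|_\infty<\varepsilon$. Working modulo $\mathbb Z^m$, choose $z_j$ within $\varepsilon$ of $x'$. Since $x'\in X_{F(x')}$, we have $G_j(x')\le\varepsilon$. Thus $G_j(x_*)\le3\varepsilon$, and
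$$\operatorname{dist}(x,X_b)\le5\varepsilon\qquad\text{for all }x\in C.$$

Now take $\varepsilon=1/i$ and $R=i$, and pass to a subsequence along which $X_{b_i}\to X$. The continua $C_i$ consist of real points. By compactness, their images in $\mathbb T^m$ eventually lie in any given neighbourhood of $K=X\cap\mathbb T^m$. Lemma 9(ii) gives $\dim K\le d$, which contradicts Proposition 5. ∎

## 7. The Hamiltonian systems

### Proof of Theorem 1

Put $r=n-k\ge1$, so that $m=2r+k-1$. Choose an $(r+1)$-dimensional subspace $V_0\subset\mathbb R^m$ that meets every rational subspace of codimension $r+1$ only in $0$. Almost every subspace has this property. Choose $V\supset V_0$ of dimension $2r$.

The forms $dx_1,\dots,dx_r$ are independent on $V$. Choose a basis $\xi_1,\dots,\xi_r,\eta_1,\dots,\eta_r$ of $V$ with the $\eta_i$ in their common kernel. Extend it by $e_1,\dots,e_{k-1}$ to a basis of $\mathbb R^m$. Finally, choose a basis $w_0,\dots,w_{k-1}$ of $\mathbb R^k_\varphi$ such that $w_0$ has rationally independent coordinates. The constant bivector
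$$
\Pi=\sum_{i=1}^r\xi_i\wedge\eta_i+\sum_{j=1}^{k-1}e_j\wedge w_j+\partial_h\wedge w_0
$$
is nondegenerate, and it defines our symplectic form. Up to the sign convention, (1) is the case $\xi_1=(1,0,\sqrt2)$, $\eta_1=(0,1,\sqrt3)$, $e_1=(0,0,1)$, $w_0=(1,\sqrt2)$, $w_1=(0,1)$. There $V_0=V$ contains no rational line, as required.

*Part 1.* The Hamiltonian vector field of $H$ is $\pm2\pi\cos(2\pi h)\,w_0$. So all functions of $(x,h)$ are integrals. Their bracket is given by $\Pi_V=\sum\xi_i\wedge\eta_i$. The differentials of the trigonometric polynomials span a space of dimension $m+1=2n-k$. The kernel of the bracket on this space has dimension $m+1-2r=k$.

*Parts 2 and 3.* The $r+1$ integrals $H,\cos2\pi x_1,\dots,\cos2\pi x_r$ are independent and commute.

Let a fraction $A/B$ be an integral on a band. It is annihilated by $w_0$, so
$$A(z+tw_0)B(z)=A(z)B(z+tw_0)$$
for small $t$ wherever $B(z)\ne0$. By quasianalyticity, this holds for all $(z,t)$. The line $\mathbb Rw_0$ is dense in $\mathbb T^k$. Therefore
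$$\frac{A(x,h,\varphi)}{B(x,h,\varphi)}=\frac{A(x,h,\varphi_0)}{B(x,h,\varphi_0)}$$
for any $\varphi_0$ with $B(\cdot,\cdot,\varphi_0)\not\equiv0$. So the integral is a fraction in $(x,h)$.

Suppose that $r+2$ such integrals are independent and commute. Fix a generic value of $h$. Then $r+1$ of them restrict to independent fractions $F_1,\dots,F_{r+1}$ on $\mathbb T^m$, which commute for $\Pi_V$. The covectors $dF_i|_V$ span an isotropic subspace of $V^*$, of dimension at most $r$. Hence $\ker dF\cap V_0\ne0$.

Theorem 3, applied to $V_0$ with $s=r+1$, contradicts the choice of $V_0$. We use case (a) when $r=1$, and case (b) for meromorphic integrals when $r>1$.

*Part 4.* We use a finite version of the cutoff construction of Brailov and of Bolsinov–Jovanović [BJ1].

Take a nonzero compactly supported function in the class, square it, translate it and integrate. This gives a function $\chi$ in the class that vanishes for $t\le0$ and is positive for $t>0$. The function $e^{ct}\chi(t-a)\chi(b-t)$ is positive on $(a,b)$ and zero elsewhere. For all but countably many $c$, its derivative is nonzero almost everywhere on $(a,b)$.

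Let $y_1,\dots,y_m$ be the linear coordinates dual to $(\xi,\eta,e)$. Cover $\mathbb T^m$ by finitely many small half-open boxes in these coordinates. Remove from each box the earlier ones and subdivide. This tiles $\mathbb T^m$ by finitely many boxes.

For one of these boxes, choose functions $\beta_i(y_i)$ as above for its sides, and put
$$f_i=\beta_i\beta_{r+i}\quad(1\le i\le r),\qquad f_{r+j}=\beta_{2r+j}\quad(1\le j\le k-1).$$
The $n-1$ functions $f_i\cdot(f_1\cdots f_{n-1})$ commute, vanish outside the box, and are independent almost everywhere inside it. Sum them over the boxes and adjoin $H$. This gives $n$ commuting integrals in the class, independent on a dense open set. ∎

**Remark.** Some formulations of noncommutative integrability require exactly $l$ integrals with $\{f_i,f_j\}=a_{ij}(f_1,\dots,f_l)$. The bands satisfy this too. Indeed, $\mathbb T^m\times I$ is analytically diffeomorphic to an open subset of $\mathbb R^{m+1}$: inductively, exponentiate the last coordinate and use it as a polar radius. The coordinates of $\mathbb R^{m+1}$ then give $2n-k$ everywhere independent analytic integrals, with analytic $a_{ij}$. All their nonempty levels are $k$-tori.

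### Proof of Theorem 2

A constant magnetic field is a skew-symmetric matrix $\mathsf B$. The system on $\mathbb T^5_q\times\mathbb R^5_p$ is
$$H=\tfrac12|p|^2,\qquad\{q_i,q_j\}=0,\qquad\{q_i,p_j\}=\delta_{ij},\qquad\{p_i,p_j\}=\mathsf B_{ij}.$$

Let $e_1,\dots,e_5$ now denote the standard basis. Put $u=(e_4+\sqrt2e_5)/\sqrt3$, and let $e'$ be a unit vector in $\operatorname{span}(e_4,e_5)$ orthogonal to $u$. Define a skew-symmetric operator $\mathsf C$ by $\mathsf Cu=0$ and by the matrix
$$
\begin{pmatrix}0&1&\sqrt2&0\\-1&0&\sqrt3&0\\-\sqrt2&-\sqrt3&0&1\\0&0&-1&0\end{pmatrix}
$$
in the basis $e_1,e_2,e_3,e'$ of $u^\perp$. This matrix has characteristic polynomial $\lambda^4+7\lambda^2+1$. Its eigenvalues are $\pm i\kappa$ and $\pm i/\kappa$, where $\kappa^2=(7+3\sqrt5)/2$ is irrational. Let $\mathsf B$ vanish on $u$ and be the inverse of $\mathsf C$ on $u^\perp$.

Put $Q=q-\mathsf Cp\in\mathbb T^5$ and $h=\langle p,u\rangle$. Direct calculation gives
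$$\dot Q=hu,\qquad\dot p=\mathsf Bp,\qquad\{Q_i,p_j\}=u_iu_j,\qquad\{Q_i,Q_j\}=\mathsf C_{ij}.$$
Let $x=(Q_1,Q_2,Q_3)$. Let $I_1,I_2$ be the squared lengths of the projections of $p$ to the two rotation planes of $\mathsf B$. Then $x,h,I_1,I_2$ are conserved, and $h,I_1,I_2$ commute with all of them. The bracket in $x$ has rank two, with leaves parallel to
$$V=\{\sqrt3x_1-\sqrt2x_2+x_3=0\}.$$
So $h,I_1,I_2$ and the trigonometric polynomials in $x$ generate a complete algebra, with $l=6$ and $k=4$.

Where $I_1I_2\ne0$, the levels are $4$-tori with frequencies $(hu_4,hu_5,\kappa,1/\kappa)$. These are rationally independent for all but countably many $h$. As in the proof of Theorem 1, every meromorphic integral on this region is therefore a meromorphic function of $(x,h,I_1,I_2)$.

Suppose five such integrals were independent and commuting. Fixing generic $h,I_1,I_2$ would give two independent commuting meromorphic functions on $\mathbb T^3$. Since $V$ contains no rational line, this contradicts Theorem 3(a). ∎

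## References

[Ax] J. Ax, Some topics in differential algebraic geometry I, *Amer. J. Math.* 94 (1972).

[BBB] A. Belotto da Silva, I. Biborski, E. Bierstone, Solutions of quasianalytic equations, arXiv:1605.01425.

[BM1] E. Bierstone, P. Milman, Canonical desingularization in characteristic zero by blowing up the maximum strata of a local invariant, *Invent. Math.* 128 (1997).

[BM2] E. Bierstone, P. Milman, Resolution of singularities in Denjoy–Carleman classes, *Selecta Math.* 10 (2004).

[Bi] E. Bishop, Conditions for the analyticity of certain sets, *Michigan Math. J.* 11 (1964).

[Bo] A. Bolsinov, Complete commutative subalgebras in polynomial Poisson algebras: a proof of the Mischenko–Fomenko conjecture, *Theor. Appl. Mech.* 43 (2016).

[BJ1] A. Bolsinov, B. Jovanović, Noncommutative integrability, moment map and geodesic flows, *Ann. Global Anal. Geom.* 23 (2003). Numbering as in arXiv:math-ph/0109031.

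[BJ2] A. Bolsinov, B. Jovanović, Integrable geodesic flows on Riemannian manifolds: construction and obstructions, arXiv:math-ph/0307015.

[Ch] E. Chirka, *Complex Analytic Sets*, Kluwer, 1989.

[DM] L. van den Dries, C. Miller, Geometric categories and o-minimal structures, *Duke Math. J.* 84 (1996).

[HW] W. Hurewicz, H. Wallman, *Dimension Theory*, Princeton, 1941.

[J] B. Jovanović, Symmetries and integrability, *Publ. Inst. Math. (Beograd)* 84(98) (2008); arXiv:0812.4398.

[JSV] B. Jovanović, T. Šukilović, S. Vukmirović, Integrable systems associated to the filtrations of Lie algebras, arXiv:1912.03199.

[Ku] K. Kurdyka, Ensembles semi-algébriques symétriques par arcs, *Math. Ann.* 282 (1988).

[LLZ] F. Liu, X. Liu, X. Zhang, Analytic Liouville integrable geodesic flow has zero entropy, arXiv:2610.16640.

[MF] A. Mishchenko, A. Fomenko, Generalized Liouville method of integration of Hamiltonian systems, *Funct. Anal. Appl.* 12 (1978).

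[Pa] W. Pawłucki, Le théorème de Puiseux pour une application sous-analytique, *Bull. Polish Acad. Sci. Math.* 32 (1984).

[Sa] S. Sadetov, A proof of the Mishchenko–Fomenko conjecture, *Dokl. Math.* 70 (2004).

[Ze] E. Zehnder, Remarks on periodic solutions on hypersurfaces, in *Periodic Solutions of Hamiltonian Systems and Related Topics*, Reidel, 1987.

[Zi] S. Ziglin, Branching of solutions and nonexistence of first integrals in Hamiltonian mechanics I, *Funct. Anal. Appl.* 16 (1982).
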